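# Bisimilarity Distances for Approximate Differential Privacy in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chistikov, Murawski and Purser introduced a symmetric and an asymmetric bisimilarity distance that bound the parameter $\delta$ of $(\varepsilon,\delta)$-differential privacy for labelled Markov chains. They computed both with an NP oracle and left open whether polynomial time suffices. We show that the asymmetric distance is the solution of a single linear program. We reduce the exact computation of the symmetric distance to approximating the values of concurrent stochastic games. By a recent algorithm for those games, the symmetric distance is therefore also computable in polynomial time. Finally, we show that for every fixed rational $e^\varepsilon>1$ the symmetric distance is at least as hard as simple stochastic games.

## 1 Introduction

Differential privacy [14] requires that related inputs lead to similar observable behaviour. In a labelled Markov chain, the inputs are states and the observations are sequences of labels. Writing $\alpha=e^\varepsilon$, one asks that $\Pr_s(E)\le\alpha\Pr_t(E)+\delta$ for all related states $s,t$ and all events $E$. The least such $\delta$ cannot be computed exactly [11, 17], so verification relies on sound upper bounds.

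A natural source of bounds is the probabilistic bisimilarity distance of Desharnais et al. [13], which Chen, van Breugel and Worrell [9] showed to be computable in polynomial time. Chatzikokolakis et al. [8] adapted it to pure differential privacy and asked for an extension to $\delta>0$. Chistikov, Murawski and Purser answered with a *symmetric* distance $\mathit{bd}_\alpha$ [10] and a tighter *asymmetric* distance $\mathit{ld}_\alpha$ [11].

However, their algorithms for both distances use an NP oracle, and polynomial-time computability was left open. They did give a polynomial-time algorithm for an upper bound $\mathit{lgd}_\alpha$ on $\mathit{ld}_\alpha$, without settling whether the two coincide [11]. Two features separate these distances from the classical one.

**Example 1.** Let $\alpha=2$. State $s$ moves to an absorbing red state with probability $0.9$ and to an absorbing green state otherwise. State $t$ has the same label as $s$ and moves to each with probability $0.5$. No event is more than twice as likely from $s$ as from $t$, and $\mathit{ld}_2(s,t)=0$. In the other direction, $\mathit{ld}_2(t,s)=0.5-2\cdot0.1=0.3$. The symmetric distance takes a maximum over the two directions at every step, which obstructs the linear programming method of [9].

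**Example 2.** The skewed distances violate the triangle inequality, so it may pay to transport probability mass through an intermediate state. Along such a detour, the mass is multiplied by $\alpha$. For $\alpha=2$, raising two distances by $x$ can raise a third by $3x/2$ (see Example 3). The defining operators are therefore not nonexpansive. Recent algorithms for stochastic games [2, 19] and for $\ell_\infty$-contractions [22] do not apply to them as they stand.

In this paper, we resolve these questions. First, we prove that $\mathit{ld}_\alpha=\mathit{lgd}_\alpha$. Hence, the tighter of the two distances is computable by linear programming (Theorem 2).

Secondly, we compute $\mathit{bd}_\alpha$ exactly in polynomial time from approximate values of one concurrent stochastic game (Theorem 3). Here $\alpha$ is part of the input and is written in binary. Together with the recent preprint [2], this gives a polynomial-time algorithm (Corollary 1). That corollary is the only result below that depends on [2].

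Thirdly, we show that an algorithm for games cannot be avoided. For every fixed rational $\alpha>1$, simple stochastic games reduce to the threshold problem for $\mathit{bd}_\alpha$ (Theorem 4).

Section 2 fixes notation and recalls the results that we use. Section 3 defines the distances. Section 4 places them in a general class of fixed point equations and treats the asymmetric distance. Section 5 presents the algorithm for the symmetric distance, Section 6 gives the lower bound, and Section 7 concludes. Results that come with a proof sketch are proved in full in the appendix.

## 2 Labelled Markov Chains and Stochastic Games

We write $\mathcal D(X)$ for the set of probability distributions on a finite set $X$. Vectors are ordered pointwise, and $\mathbf 1$ is the all-ones vector. A *labelled Markov chain* $\langle S,L,\tau,\ell\rangle$ has a finite set $S$ of states, a finite set $L$ of labels, a transition function $\tau:S\to\mathcal D(S)$ and a labelling $\ell:S\to L$. All numbers in the input, including $\alpha\ge1$, are rationals written in binary.

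A *polytope* is always given as the image, under a rational affine map, of a nonempty bounded set $\{\xi\ge0\mid A\xi\le b\}$ with $A,b$ rational. We use the following standard bounds; see [16] and [20, Chapter 10].

**Fact 1.** *There is a polynomial $p$ such that the following holds for every rational system of linear inequalities of bit size $m$, with $H=2^{p(m)}$.*

1. *The coordinates of its vertices have numerators and denominators of absolute value at most $H$.*
2. *Suppose that the system includes $0\le x\le\mathbf 1$, and that a point of this cube violates no inequality by more than $\eta$. If $\eta\le1/H$, the system is feasible. If the system is feasible, it has a solution within $\ell_1$-distance $H\eta$ of that point.*

A *concurrent reachability game* has finitely many states, including an absorbing target and an absorbing losing state. In each other state, the players Max and Min choose actions simultaneously, and the pair of actions determines a distribution on successors. The *value* $W(v)$ is the probability of reaching the target from $v$ under optimal play.

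The game is *stopping* if every pair of actions leads to an absorbing state with positive probability. In that case, by Shapley [21], $W$ is the unique real vector with the following two properties. It equals $1$ at the target and $0$ at the losing state. At every other state $v$, it equals the value of the matrix game whose entries are the expected values of $W$ at the successor of $v$.

**Theorem 1 ([2]).** *Given a concurrent reachability game with rational transition probabilities and a rational $\epsilon>0$, its values can be approximated within $\epsilon$ in time polynomial in the size of the game and $\log(1/\epsilon)$.*

We only need this for stopping games.

## 3 Skewed Bisimilarity Distances

For $d:S\times S\to[0,1]$ and $\mu,\nu\in\mathcal D(S)$, let
$$K(d)(\mu,\nu)=\max\{\,\mu\cdot f-\alpha\,\nu\cdot f\mid f\in[0,1]^S,\ f(u)-\alpha f(v)\le d(u,v)\text{ for all }u\ne v\,\}.\tag{1}$$
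The corresponding constraints for $u=v$ hold automatically.

**Definition 1 ([10, 11]).** Let
$$\Gamma^\to(d)(s,t)=\begin{cases}1&\text{if }\ell(s)\ne\ell(t)\\K(d)(\tau(s),\tau(t))&\text{otherwise,}\end{cases}$$
and let $\Gamma(d)(s,t)=\max\{\Gamma^\to(d)(s,t),\Gamma^\to(d)(t,s)\}$. The *asymmetric distance* $\mathit{ld}_\alpha$ is the least fixed point of $\Gamma^\to$. The *symmetric distance* $\mathit{bd}_\alpha$ is the least fixed point of $\Gamma$.

All fixed points of $\Gamma$ are symmetric, and on symmetric arguments $\Gamma$ is the operator of [10]. For every event $E$, we have $\Pr_s(E)-\alpha\Pr_t(E)\le\mathit{ld}_\alpha(s,t)\le\mathit{bd}_\alpha(s,t)$ [10, 11]. The bound $\mathit{lgd}_\alpha$ is the greatest fixed point of the operator that returns $0$ on the pairs where $\mathit{ld}_\alpha$ vanishes and agrees with $\Gamma^\to$ on all other pairs.

The dual of (1) replaces couplings by the following objects.

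**Definition 2.** A *plan* from $\mu$ to $\nu$ consists of numbers $\omega(u,v)\ge0$, for $u\ne v$, and $\eta(u)\ge0$ such that, for all $u\in S$,
$$\mathrm{out}(u)-\alpha\,\mathrm{in}(u)+\eta(u)\ge\mu(u)-\alpha\nu(u).\tag{2}$$
Here $\mathrm{out}(u)=\sum_v\omega(u,v)$ and $\mathrm{in}(u)=\sum_v\omega(v,u)$. The *cost* of the plan is $\sum\omega(u,v)d(u,v)+\sum\eta(u)$.

By linear programming duality, $K(d)(\mu,\nu)$ is the least cost of a plan. The set of plans does not depend on $d$.

### 3.1 Examples

**Example 3.** Let $\alpha=2$ and $S=\{u,m,v\}$. Let $d$ be symmetric, with $d(u,v)=1$ and $d(u,m)=d(m,v)=x\le\frac13$. Let $\mu$ and $\nu$ be concentrated on $u$ and $v$, respectively.

The plan $\omega(u,m)=\frac12$, $\omega(m,v)=1$, $\eta(u)=\frac12$ costs $\frac12+\frac32x$. The function $f(u)=1$, $f(m)=\frac{1-x}2$, $f(v)=\frac{1-3x}4$ attains the same value in (1). Hence, $K(d)(\mu,\nu)=\frac12+\frac32x$.

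## 4 Polyhedral Systems

We work with the following class of equations. Related systems, with linear programs as right-hand sides, have been studied in program analysis [15].

**Definition 3.** A *polyhedral system* consists, for each $i\in\{1,\dots,n\}$, of a nonempty list of polytopes $\Omega_{ik}\subseteq\mathbb R_{\ge0}^{\{0,\dots,n\}}$. It defines a map $F:\mathbb R^n_{\ge0}\to\mathbb R^n_{\ge0}$ by
$$F_i(x)=\max_k\ \min_{\omega\in\Omega_{ik}}\Big(\omega_0+\sum_{j=1}^n\omega_jx_j\Big).$$
We require $F(\mathbf 1)\le\mathbf 1$. The system is *concave* if every list has length one.

The map $F$ is monotone, and $F(tx)\le tF(x)$ for $t\ge1$. We denote its least fixed point in $[0,1]^n$ by $x^*$. By the Knaster–Tarski theorem, $x^*\le x$ for every $x\in[0,1]^n$ with $F(x)\le x$. We call such an $x$ a *pre-fixed point*.

**Proposition 1.** *Polyhedral systems for $\Gamma$ and $\Gamma^\to$ can be constructed in polynomial time. The one for $\Gamma^\to$ is concave.*

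*Proof.* The variables are the pairs of states. A pair with different labels gets the single point with $\omega_0=1$ and all other coordinates $0$. Any other pair gets one polytope for each direction that the operator considers. This polytope is the set of plans, with $\omega_0=\sum\eta(u)$, intersected with a box that contains all its vertices (Fact 1). The intersection does not change the minimum, which is attained at a vertex. Finally, (1) is at most $1$. ∎

**Proposition 2.** *The support of $x^*$ can be computed in polynomial time.*

*Proof.* We have $F_i(x)=0$ if and only if every $\Omega_{ik}$ contains a point that vanishes at $0$ and on the support of $x$. So the support of $F(x)$ depends only on the support of $x$.

Let $P_0=\varnothing$, and let $P_{l+1}$ be the support of $F(\mathbf 1_{P_l})$, computed by linear programming. These sets increase and stabilise at some $P$ within $n$ steps. Since $P_l$ is the support of $F^l(0)\le x^*$, the support of $x^*$ contains $P$. Since $\mathbf 1_P$ is a pre-fixed point, the two are equal. ∎

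As in [9], fixing the zeros makes the fixed point of a concave system unique. In the absence of nonexpansiveness, we compare ratios instead of differences, a classical device for concave operators [18].

**Proposition 3.** *Let the system be concave. If $g\in[0,1]^n$ satisfies $g\le F(g)$ and vanishes wherever $x^*$ does, then $g\le x^*$.*

*Proof.* Suppose not, and let $t=\min\{x^*_i/g_i\mid g_i>0\}$. Then $0<t<1$ and $tg\le x^*$. Let $I=\{i\mid x^*_i=tg_i>0\}$, which is nonempty. For $i\in I$, choose $\omega$ attaining $F_i(x^*)$. Then
$$x^*_i=\omega_0+\sum_j\omega_jx^*_j\ \ge\ t\Big(\omega_0+\sum_j\omega_jg_j\Big)\ \ge\ tF_i(g)\ \ge\ tg_i=x^*_i.$$
Equality holds throughout. Hence $\omega_0=0$, and $\omega_j>0$ implies that $j\in I$ or $x^*_j=0$.

Let $x$ be obtained from $x^*$ by setting the coordinates in $I$ to $0$. Then $F_i(x)=0$ for $i\in I$, and $F_i(x)\le x^*_i=x_i$ otherwise. So $x$ is a pre-fixed point strictly below $x^*$, a contradiction. ∎

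**Theorem 2.** *We have $\mathit{ld}_\alpha=\mathit{lgd}_\alpha$, and this distance can be computed exactly in polynomial time.*

*Proof.* The distance $\mathit{ld}_\alpha$ is a fixed point of the operator that defines $\mathit{lgd}_\alpha$. By Proposition 3, every fixed point of that operator is at most $\mathit{ld}_\alpha$.

To compute it, find its zeros by Proposition 2. Then maximise $\sum g(s,t)$ over all $g\in[0,1]^{S\times S}$ that have these zeros and satisfy $g\le\Gamma^\to(g)$. With a separate vector $f$ as in (1) for each pair of equally labelled states, this is a linear program of polynomial size. By Proposition 3, its unique optimal $g$ is $\mathit{ld}_\alpha$. ∎

For general systems, we trap $x^*$ between two approximate conditions.

**Lemma 1.** *One can compute in polynomial time an integer $\Delta$ such that*

1. *every $x^*_i$ is a fraction with denominator at most $\Delta$, and*
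2. *if $x\in[0,1]^n$ and $F(x)\le x+\eta\mathbf 1$ with $0\le\eta\le1/\Delta$, then $x^*\le x+\Delta\eta\mathbf 1$.*

*Proof.* Given $x$, choose for all $i,k$ a vertex $\omega^{ik}$ of $\Omega_{ik}$ that attains the minimum at $x$. Let
$$\Pi=\Big\{y\in[0,1]^n\ \Big|\ y_i\ge\omega^{ik}_0+\sum_j\omega^{ik}_jy_j\text{ for all }i,k\Big\}.$$
By Fact 1, the bit size of this description is bounded by a polynomial, independently of $x$. Every point of $\Pi$ is a pre-fixed point of $F$, and so is at least $x^*$.

For $x=x^*$, the point $x^*$ is the least element of $\Pi$, and hence a vertex. This gives the first claim. In the second claim, $x$ violates the inequalities of $\Pi$ by at most $\eta$. So, for $\Delta$ large enough, Fact 1 gives a point of $\Pi$ within $\Delta\eta$ of $x$. ∎

**Lemma 2.** *Suppose that all coordinates of $x^*$ are positive. Let $\gamma>0$ and $x\in\mathbb R^n_{\ge0}$. If every $i$ satisfies $x_i\le x^*_i$ or $F_i(x)\ge(1+\gamma)x_i$, then $x\le x^*$.*

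*Proof.* Suppose that $t=\max_jx_j/x^*_j$ exceeds $1$ and is attained at $i$. Then $(1+\gamma)x_i\le F_i(x)\le F_i(tx^*)\le tx^*_i=x_i$, which is impossible. ∎

## 5 Algorithm

The algorithm passes to logarithms, as is done for entropy games [1]. This removes the expansion seen in Example 3. The resulting equations involve the exponential function, which we replace by a small linear program. We then turn all the linear programs into matrix games.

**Definition 4.** A *stochastic system* on a finite set $V$ is a map $\Phi:\mathbb R^V\to\mathbb R^V$ in which each $\Phi_v(u)$ is either the maximum or the minimum of $p\cdot u+r$ over $(p,r)$ in a given polytope $Q_v\subseteq\mathcal D(V)\times\mathbb R$.

Such a map is nonexpansive in the maximum norm. So $u=\beta\Phi(u)$ has a unique solution for every $\beta\in(0,1)$.

**Proposition 4.** *Given a stochastic system $\Phi$ and a rational $\beta\in(0,1)$, one can construct in polynomial time a rational $C>0$ and a stopping concurrent reachability game with non-absorbing states $V$ such that the solution of $u=\beta\Phi(u)$ is $u_v=C\,(W(v)-\frac12)$.*

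*Proof Sketch.* One player's mixed action encodes a point of $Q_v$. The other player simultaneously names one of the defining inequalities and collects a large multiple of its violation. This adapts the familiar passage from linear programs to matrix games. See Appendix A. ∎

**Proposition 5.** *Given an integer $T\ge1$ and a rational $\zeta\in(0,1)$, one can construct, in time polynomial in $T$ and the size of $\zeta$, a polytope $Q\subseteq[0,1]\times\mathbb R$ such that $\psi(t)=\max_{(\lambda,r)\in Q}(\lambda t+r)$ satisfies*
$$|\psi(t)-e^{t-T}|\le\zeta\qquad\text{for all }t\in[-T,T].$$

*Proof Sketch.* Approximate $e^s$ by $(1+s/2^m)^{2^m}$, and each of the $m$ squarings by a linear program. Then dualise. Approximations of this kind go back to Ben-Tal and Nemirovski [5]. For squaring, we use Yarotsky's sawtooth identity [23], whose relaxation by linear inequalities appears in [4]. See Appendix B. ∎

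We now describe the algorithm. Its input is a polyhedral system $F$.

**Step 1.** Compute the support of $x^*$ and delete all other variables, by projecting the polytopes. A pre-fixed point of the smaller system, extended by zeros, is a pre-fixed point of the original one. So the remaining coordinates of $x^*$ are unchanged. From now on, $F$ denotes the smaller system.

**Step 2.** Compute $\Delta$ as in Lemma 1, so that $x^*\ge\mathbf 1/\Delta$. Compute an integer $M\ge1$ that bounds $\sum_{j=0}^n\omega_j$ on all the polytopes. Set
$$T=1+\lceil\log_2\Delta\rceil,\qquad\gamma=\frac1{12\Delta^3},\qquad\zeta=\frac{\gamma}{5M\,3^T},\qquad\beta=1-\frac{\zeta}{3T+3}.$$
Take $\psi$ from Proposition 5, and a rational $\kappa$ within $\zeta$ of $(1+2\gamma)e^{-T}$.

**Step 3.** Form a system $\Phi$ with variables $y_0$, $y_i$, $z_{ij}$ and $w_{ik}$, where $1\le i\le n$ and $0\le j\le n$:
$$\begin{aligned}
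\Phi_{y_0}&=y_0,\\
\Phi_{z_{ij}}&=y_i+\psi(y_j-y_i),\\
\Phi_{w_{ik}}&=y_i+\frac1M\Big(\min_{\omega\in\Omega_{ik}}\sum_{j=0}^n\omega_j(z_{ij}-y_i)-\kappa\Big),\\
\Phi_{y_i}&=\max\{\,y_0-T,\ \max_kw_{ik}\,\}.
\end{aligned}$$
This system is stochastic, because $\lambda\in[0,1]$ in Proposition 5 and $\sum_j\omega_j\le M$.

**Step 4.** Use Proposition 4 to approximate the solution of $u=\beta\Phi(u)$. From it, compute each $e^{y_i}$ within $1/(8\Delta^2)$, and round to the nearest fraction with denominator at most $\Delta$.

**Proposition 6.** *Let $u=\beta\Phi(u)$ and $x_i=e^{y_i}$. Then $x\le x^*\le x+\frac1{4\Delta^2}\mathbf 1$.*

*Proof.* Clearly $y_0=0$ and $y_i\ge-T$.

We first show that $y_i\le0$. Suppose that $y_i=Y>0$ is the largest of the $y_j$. The function $\psi$ is nondecreasing, and $\psi(0)\le e^{-T}+\zeta\le\kappa$ because $\zeta\le\gamma e^{-T}$. Hence $z_{ij}\le Y+\kappa$ for all $j$. Since $F(\mathbf 1)\le\mathbf 1$, each $\Omega_{ik}$ contains a point with $\sum_j\omega_j\le1$. It follows that $w_{ik}\le\beta Y$ for all $k$. So $y_i<Y$, a contradiction.

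Thus, all differences $y_j-y_i$ lie in $[-T,T]$. This gives $|\Phi_{z_{ij}}(u)|\le T+2$, and then $|\Phi_v(u)|\le3T+3$ for every variable $v$. By the choice of $\beta$, we obtain $|u_v-\Phi_v(u)|\le\zeta$ for all $v$.

Put $x_0=1$ and
$$R_i=\frac{e^{-T}}M\Big(\frac{F_i(x)}{x_i}-1-2\gamma\Big).$$
The last three lines of Step 3 yield, in turn,
$$\Big|z_{ij}-y_i-e^{-T}\frac{x_j}{x_i}\Big|\le2\zeta,\qquad\Big|\max_kw_{ik}-y_i-R_i\Big|\le4\zeta,\qquad\big|y_i-\max\{-T,\,y_i+R_i\}\big|\le5\zeta.$$
Therefore $R_i\le5\zeta$, and either $y_i\le-T+5\zeta$ or $R_i\ge-5\zeta$.

Recall that $5\zeta\le\gamma e^{-T}/M$. The first conclusion gives $F(x)\le(1+3\gamma)x\le x+3\gamma\mathbf 1$. By Lemma 1, $x^*\le x+3\gamma\Delta\mathbf 1$, and $3\gamma\Delta=1/(4\Delta^2)$.

The second conclusion gives $x_i\le e^{1-T}\le1/\Delta\le x^*_i$ or $F_i(x)\ge(1+\gamma)x_i$. By Lemma 2, $x\le x^*$. ∎

**Theorem 3.** *The least fixed point of a polyhedral system, and in particular $\mathit{bd}_\alpha$, can be computed exactly in polynomial time, given the values of one stopping concurrent reachability game of polynomial size to polynomially many bits.*

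*Proof.* The integer $T$ is polynomially bounded, and all other parameters have polynomial bit size. So the game has polynomial size, and polynomially many bits of its values suffice in Step 4.

By Proposition 6, the number rounded there is less than $1/(2\Delta^2)$ away from $x^*_i$. Distinct fractions with denominators at most $\Delta$ differ by at least $1/\Delta^2$. Hence the rounding returns $x^*_i$, and continued fractions carry it out in polynomial time [20, Chapter 6]. The claim about $\mathit{bd}_\alpha$ follows from Proposition 1. ∎

Combining Theorems 1 and 3 answers the question of [10].

**Corollary 1.** *Given a labelled Markov chain and a rational $\alpha\ge1$, the distance $\mathit{bd}_\alpha$ can be computed exactly in polynomial time.*

## 6 Hardness

One linear program suffices for $\mathit{bd}_1$ [9] and for $\mathit{ld}_\alpha$. We now show that, as soon as $\alpha>1$, the maximum in $\Gamma$ can act as the maximising player of a game.

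A *simple stochastic game* [12] is a turn-based reachability game with max, min and average vertices, each having two successors, and with a $0$-sink and a $1$-sink. Its *value problem* asks whether a given vertex has value greater than $\frac12$.

**Theorem 4.** *For every fixed rational $\alpha>1$, the value problem of simple stochastic games reduces in polynomial time to deciding whether $\mathit{bd}_\alpha(s,t)$ exceeds a given rational.*

*Proof Sketch.* We identify the vertices of the game with $\mathbb F_2^m$ and represent a vertex $j$ by the pairs of states $(a^L,c^R)$ with $a+c=j$. The distances of certain *legal* pairs are tiny and all others are comparatively large. So optimal plans use only legal pairs.

For a max vertex, we use five states whose legal pairs form a path $h-p-m-q-g$. Together with them we use two distributions $\mu$ and $\nu$, which share the states $g$ and $h$. The only legal plan from $\mu$ to $\nu$ uses $(p,m)$, $(m,q)$ and $(p,h)$. The only legal plan from $\nu$ to $\mu$ uses $(q,m)$, $(m,p)$ and $(q,g)$. Both plans have total mass exactly $1$. Choosing a direction therefore selects one of two successors without introducing a discount.

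Neither state of a pair determines the vertex $j$. Each state therefore picks a vertex at random, and the pair stays at $j$ unless the pick is correct. See Appendix C. ∎

## 7 Conclusions and Future Work

We have shown that the asymmetric distance is computable by linear programming. The symmetric distance is at least as hard as simple stochastic games and reduces to approximating concurrent stochastic games. With [2], neither distance needs an NP oracle.

Theorem 3 is not specific to privacy. For instance, the bisimilarity distance of probabilistic automata [3, 6] becomes a polyhedral system once each inner minimum is given its own variable.

Several questions remain. First, our algorithm for $\mathit{bd}_\alpha$ uses very high precision and is not meant to be practical. It would be useful to know how strategy iteration over the two directions performs. Secondly, we do not know a direct reduction from $\mathit{bd}_\alpha$ to turn-based games. Finally, the multiplicative distance for pure differential privacy [8] is not defined by a polyhedral system, and our exact method does not cover it.

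## Appendix

### A From Linear Programs to Concurrent Games

*Proof of Proposition 4.* For each $v$, add the coordinates of $p$, and bounded variables $r^+,r^-\ge0$ with $r=r^+-r^-$, to the description of $Q_v$. Then $Q_v$ is described by a bounded polyhedron in a nonnegative orthant.

Choose $N\ge1$ that bounds the sum of the coordinates on all these polyhedra. Add a slack coordinate to make the sum exactly $N$, and divide by $N$. We obtain a nonempty set
$$\Xi_v=\{\xi\in\mathcal D(A_v)\mid B\xi\ge0\},$$
where $A_v$ is the set of coordinates and constant terms have been eliminated using $\sum_a\xi_a=1$. We include a zero row in $B$.

Give each $a\in A_v$ a reward $r_a$ and a successor $\sigma(a)$. The reward is $1$ for $r^+$, $-1$ for $r^-$, and $0$ otherwise. The successor is $j$ for $p_j$, and $v$ otherwise. Since $\sum_jp_j=1$,
$$\sum_a\xi_a\big(r_a+u_{\sigma(a)}\big)=\frac1N(p\cdot u+r)+\Big(1-\frac1N\Big)u_v.\tag{3}$$
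Let $u=\beta\Phi(u)$, and put $\beta'=N\beta/(1+\beta(N-1))\in(0,1)$. Then $u_v$ equals $\beta'$ times the optimum of (3) over $\Xi_v$. Moreover, $\|u\|_\infty\le U:=R/(1-\beta)$, where $R$ bounds $|r|$ on all $Q_v$.

Suppose that $\Phi_v$ is a maximum. Let Max choose $a\in A_v$ and let Min choose a row $l$ of $B$. Put $c(a,l)=r_a+\Lambda B_{la}$, where $\Lambda=H(1+U)$ and $H$ is given by Fact 1 for $\Xi_v$. The matrix game with entries $c(a,l)+u_{\sigma(a)}$ has value
$$\max_{\xi\in\mathcal D(A_v)}\Big(\sum_a\xi_a\big(r_a+u_{\sigma(a)}\big)-\Lambda\,\eta(\xi)\Big),\qquad\text{where }\eta(\xi)=-\min_l(B\xi)_l\ge0.$$
Each $\xi$ is within $\ell_1$-distance $H\eta(\xi)$ of a point of $\Xi_v$. Moving to that point decreases the sum by at most $\Lambda\eta(\xi)$. So the value of the matrix game is the maximum of (3) over $\Xi_v$.

If $\Phi_v$ is a minimum, exchange the players and put $c(a,l)=r_a-\Lambda B_{la}$. In both cases, $u_v$ is $\beta'$ times the value of the matrix game.

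Let $R'\ge1$ bound all $|c(a,l)|$. In the reachability game, the actions $a,l$ lead

- to $\sigma(a)$ with probability $\beta'$,
- to the target with probability $(1-\beta')\big(\frac12+\frac{c(a,l)}{2R'}\big)$, and
- to the losing state otherwise.

Put $C=2R'\beta'/(1-\beta')$ and $W'(v)=\frac12+u_v/C$, with $W'=1$ at the target and $W'=0$ at the losing state. The expected value of $W'$ after the actions $a,l$ is $\frac12+\frac{\beta'}C\big(c(a,l)+u_{\sigma(a)}\big)$. Hence $W'$ satisfies Shapley's equations, and $W'=W$. ∎

### B The Exponential Function

*Proof of Proposition 5.* Let $\varphi(g)=g(1-g)$. For $g\in[0,1]$ and $0\le g'\le\min\{2g,2-2g\}$, we have $4\varphi(g)\ge g'+\varphi(g')$, with equality for the largest such $g'$. Indeed, $g'+\varphi(g')=g'(2-g')$ is increasing on $[0,1]$.

Call $g_0,\dots,g_p$ a *chain from* $u\in[0,1]$ if $g_0=u$ and $0\le g_h\le\min\{2g_{h-1},2-2g_{h-1}\}$ for $1\le h\le p$. Iterating the inequality gives
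$$u-\sum_{h=1}^p4^{-h}g_h\ \ge\ u^2+4^{-p}\varphi(g_p),\tag{4}$$
with equality if every $g_h$ is chosen maximal. So the left-hand side of (4) is always at least $u^2$. For the maximal chain, it is at most $\min\{u,\ u^2+4^{-p}\}$.

Choose $N=2^m\ge4T^2/\zeta$, and $p$ with $4^p\ge2N/\zeta$. For $t\in\mathbb R$, put $s=t-T$. Let $\psi(t)$ be the minimum of $u_m+w$ over all $w\ge0$, all $u_0,\dots,u_m\in[0,1]$, and all chains $(g_{l,h})_h$ from $u_l$, subject to
$$Nu_0+w\ge N+s,\qquad u_{l+1}\ge u_l-\sum_{h=1}^p4^{-h}g_{l,h}\quad(0\le l<m).$$
This linear program is feasible and bounded for every $t$.

Let $t\in[-T,T]$, so that $-N\le s\le0$. By (4), every feasible point satisfies
$$u_m\ge u_0^N\ge\max\Big\{0,\ 1+\frac{s-w}N\Big\}^N\ge\Big(1+\frac sN\Big)^N-w.$$
The last step holds because $s\mapsto\max\{0,1+s/N\}^N$ is $1$-Lipschitz on $(-\infty,0]$.

Conversely, take $w=0$, $u_0=1+s/N$, maximal chains, and equality in the constraints. The error $u_l-u_0^{2^l}$ at most doubles and then grows by at most $4^{-p}$ in each step. So $u_m\le(1+s/N)^N+N4^{-p}$. Finally,
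$$\big|(1+s/N)^N-e^s\big|\le N\big|1+s/N-e^{s/N}\big|\le\frac{s^2}{2N}\le\frac\zeta2.$$
Hence $|\psi(t)-e^{t-T}|\le\zeta$.

The parameter $t$ occurs only on the right-hand side of the first constraint. Let $\lambda\ge0$ be the multiplier of that constraint. By duality, $\psi(t)$ is the maximum of $\lambda t+r$ over the dual polyhedron, where $r$ is linear in the dual variables. This polyhedron does not depend on $t$, and the dual constraint for $w$ is $\lambda\le1$. Intersecting it with a box that contains its vertices gives $Q$. ∎

### C Hardness

We prove Theorem 4. Fix a rational $\alpha>1$.

**The game.** We treat each sink as an average vertex with two loops. We add copies of the $0$-sink until the vertex set can be identified with $Z=\mathbb F_2^m$, and put $n=|Z|\ge2$. Let $\mathrm{op}_i(x)$ be the maximum, minimum or average of $x$ over the two successors of $i$, according to the type of $i$.

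By Condon's reduction to stopping games [12], one can compute a rational $\beta\in(0,1)$ of polynomial size with the following property. Let $r_i=1-\beta$ at the $1$-sink and $r_i=0$ elsewhere, and let $v$ be the unique solution of
$$v_i=\beta\,\mathrm{op}_i(v)+r_i.$$
Then the given vertex $j_0$ has value greater than $\frac12$ if and only if $v_{j_0}>\frac12$.

Put
$$b=\frac1{2(\alpha+1)},\qquad\lambda=\frac{\alpha-1}{2\alpha},\qquad\sigma=\frac\lambda n,\qquad\rho=\frac\beta{\beta+\sigma(1-\beta)}.$$

**The chain.** There are three layers $P$, $X$ and $Y$, each with its own label. There are also absorbing exit states, each with a label of its own. In each layer, we declare some unordered pairs of distinct states *legal*.

*Layer $P$* consists of the states $a^L$ and $a^R$ for $a\in Z$. The legal pairs are all $\{a^L,c^R\}$.

*Layer $X$* consists of the states $h_{ia},p_{ia},m_{ia},q_{ia},g_{ia}$ for $i,a\in Z$. Identifying states with point distributions, let
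$$\mu_{ia}=\tfrac12p_{ia}+\alpha b\,g_{ia}+b\,h_{ia},\qquad\nu_{ia}=\tfrac12q_{ia}+b\,g_{ia}+\alpha b\,h_{ia},$$
$$\tau(a^L)=\frac1n\sum_i\mu_{ia},\qquad\tau(c^R)=\frac1n\sum_i\nu_{i,c+i}.$$
The legal pairs of $X$ are called *edges*. Each edge $e$ carries two sets $A_e,B_e\subseteq Z$ and a reward $r_e$, as follows.

- For $a\ne a'$, the edges $\{p_{ia},q_{ia'}\}$ and $\{g_{ia},h_{ia'}\}$ have $A_e=B_e=\{i+a+a'\}$ and reward $0$.
- The edges $\{p_{ia},m_{ia}\}$ and $\{m_{ia},q_{ia}\}$ have $A_e=B_e=\{i\}$ and reward $0$.
- The edges $\{p_{ia},h_{ia}\}$ and $\{q_{ia},g_{ia}\}$ have reward $r_i$. Let $j,k$ be the successors of $i$.
  - If $i$ is a max vertex, the first edge has $A_e=B_e=\{j\}$ and the second has $A_e=B_e=\{k\}$.
  - If $i$ is a min vertex, both have $A_e=B_e=\{j,k\}$.
  - If $i$ is an average vertex, both have $A_e=\{j\}$ and $B_e=\{k\}$.

For $z\in\mathbb R^Z$, write $\mathrm{val}_e(z)=\frac12\big(\min_{j\in A_e}z_j+\min_{j\in B_e}z_j\big)$.

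*Layer $Y$* is $X\times P$, and $\tau(x)$ is uniform on $\{x\}\times P$ for $x\in X$. Fix an orientation $(x,x')$ of each edge $e$. The legal pairs *over* $e$ are $\{(x,a^L),(x',c^R)\}$ with $a+c\in A_e$, and $\{(x,a^R),(x',c^L)\}$ with $a+c\in B_e$.

Let
$$\kappa=\frac{(1-\rho)(1-1/\alpha)}{\alpha^2|Y|^2},\qquad B=(\alpha-1)\kappa.$$
Note that $B\le1-1/\alpha$. Let $\epsilon\in(0,B)$, to be fixed below. For distinct $y,y'\in Y$, put $c(y,y')=\epsilon r_e$ if the pair is legal over $e$, and $c(y,y')=B$ otherwise.

There is an exit $o_{y'y''}$ for each ordered pair of distinct states of $Y$, and one further exit $o$. A state $y=(x,t)$ moves to $t$ with probability $\rho$. It moves to $o_{y'y''}$ with probability
$$\alpha\kappa+c(y',y'')\ \text{ if }y=y',\qquad\kappa\ \text{ if }y=y'',\qquad\alpha\kappa\ \text{ otherwise.}$$
These probabilities are at most $\alpha^2\kappa$. The remaining probability goes to $o$, and it lies in $[(1-\rho)/\alpha,\ 1-\rho]$.

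**Clean plans.** We only consider symmetric functions $d$ that equal $1$ on pairs with different labels. For these, (1) can be optimised separately on each label class. So, for a pair in $P$ or in $X$, we may restrict plans to the next layer.

Call a plan *clean* if $\eta=0$ and $\omega$ is supported on legal pairs. Summing (2) over all states shows that a clean plan has total mass at most $1$.

**Claim 1.** *If $\mu$ and $\nu$ have disjoint supports, the clean plans from $\mu$ to $\nu$ are exactly the couplings of $\mu$ and $\nu$ that are supported on legal pairs.*

*Proof.* Such couplings satisfy (2) with equality. Conversely, a clean plan has $\mathrm{out}(u)\ge\mu(u)+\alpha\,\mathrm{in}(u)$ on the support of $\mu$. As its total mass is at most $1$, it follows that $\mathrm{out}=\mu$ and that $\mathrm{in}$ vanishes on that support. Elsewhere, (2) gives $\mathrm{in}\le\nu$. Equality holds because both have total mass $1$. ∎

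**Claim 2.** *Let $a+c=j$. There is exactly one clean plan from $\tau(a^L)$ to $\tau(c^R)$. It has mass $\sigma$ on the edge $\{p_{ja},h_{ja}\}$, and mass $1-\sigma$ on edges with $A_e=B_e=\{j\}$ and reward $0$. The same holds in the reverse direction, with $\{q_{ja},g_{ja}\}$ in place of $\{p_{ja},h_{ja}\}$.*

*Proof.* No edge joins states with different first indices. So a clean plan is the average, over $i$, of clean plans from $\mu_{ia}$ to $\nu_{ia'}$, where $a'=c+i$, each within the states with first index $i$.

Suppose that $i\ne j$. Then $a'\ne a$ and the supports are disjoint. By Claim 1, the only clean plan sends $\frac12$ from $p_{ia}$ to $q_{ia'}$, $\alpha b$ from $g_{ia}$ to $h_{ia'}$, and $b$ from $h_{ia}$ to $g_{ia'}$. These edges carry the vertex $i+a+a'=j$.

Suppose that $i=j$, so that $a'=a$, and omit the indices $ja$. The right-hand side of (2) is $\frac12$ at $p$, $-\frac\alpha2$ at $q$, $-\frac{\alpha-1}2$ at $h$, and $0$ elsewhere. The following plan is clean and has total mass $1$:
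$$\omega(p,m)=\frac1{2\alpha},\qquad\omega(m,q)=\frac12,\qquad\omega(p,h)=\lambda.$$

To see that it is unique, note that the states with first index $j$ form a connected graph. Let $f(x)=\alpha^{-\mathrm{dist}(p,x)}$, where $\mathrm{dist}$ is the distance in this graph. Then $f(h)=\alpha^{-1}$ and $f(q)=\alpha^{-2}$.

Multiply (2) by $f$ and sum over these states. The right-hand side becomes $0$. The left-hand side becomes $\sum\omega(x,x')\big(f(x)-\alpha f(x')\big)$, in which no term is positive. Hence (2) holds with equality everywhere, and mass moves only along edges that increase the distance from $p$.

A state that receives mass and sends none must therefore be $q$ or $h$. So no mass reaches distance $3$, and at distance $2$ only $q$ receives mass. The only common neighbour of $p$ and $q$ is $m$. The equalities in (2) now force the plan above.

For the reverse direction, exchange $p$ with $q$ and $g$ with $h$. ∎

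**Claim 3.** *For distinct $y=(x,t)$ and $y'=(x',t')$ in $Y$,*
$$c(y,y')\le K(d)(\tau(y),\tau(y'))\le c(y,y')+\rho\,d(t,t').$$
*The second inequality is an equality if $t\ne t'$ and $d(t,t')\le1-1/\alpha$.*

*Proof.* Each exit contributes to (1) the positive part of its probability from $y$ minus $\alpha$ times its probability from $y'$. This is $c(y,y')$ for $o_{yy'}$, and $0$ for all other exits.

The layer $P$ contributes $\rho$ times the maximum of $f(t)-\alpha f(t')$, which lies between $0$ and $d(t,t')$. Under the additional assumptions, the upper bound is attained by $f(t)=1$, $f(t')=(1-d(t,t'))/\alpha$, and $f=1/\alpha$ on the rest of $P$. ∎

**The distances.** By Fact 1, we can compute $D\ge1$ such that, for all pairs in $P$ or in $X$, every nonzero coordinate of a vertex of the polyhedron of plans is at least $1/D$. This number does not depend on $\epsilon$. Put $s=B/(2D^2)$ and $\epsilon=(1-\rho)s$.

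Consider the function that is $0$ on the diagonal, $s$ on legal pairs, and $1$ elsewhere. It is a pre-fixed point of $\Gamma$. On $Y$, this follows from Claim 3 and $\epsilon+\rho s=s$. On $X$ and $P$, it follows because clean plans exist, by Claims 1 and 2, and have mass at most $1$. So $d=\mathit{bd}_\alpha$ is at most $s$ on all legal pairs. We now determine $d$ layer by layer.

In $Y$, Claim 3 gives $d\ge B$ on illegal pairs of distinct states. On a legal pair over $e$, it gives
$$d\big((x,t),(x',t')\big)=\epsilon r_e+\rho\,d(t,t').$$

In $X$, a vertex plan that is not clean therefore costs at least $B/D>s$. If distinct states $x,x'$ do not form an edge, then no clean plan exists by Claim 1, and $d(x,x')\ge B/D$. If they form an edge $e$, then $d(x,x')$ is the least cost of a coupling supported on legal pairs.

Let $\underline z_j$ and $\overline z_j$ be the least and the greatest value of $d(a^L,c^R)$ with $a+c=j$. A coupling over $e$ puts half of its mass on each of the two kinds of legal pairs. Moreover, every element of $A_e$, or of $B_e$, yields a perfect matching of the corresponding kind. Hence
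$$\epsilon r_e+\rho\,\mathrm{val}_e(\underline z)\le d(x,x')\le\epsilon r_e+\rho\,\mathrm{val}_e(\overline z).\tag{5}$$

In $P$, a vertex plan that is not clean costs at least $B/D^2>s$. So $d(a^L,c^R)$ is the larger of the costs of the two plans in Claim 2. By construction, the larger of $\mathrm{val}_e(z)$ over the edges $\{p_{ja},h_{ja}\}$ and $\{q_{ja},g_{ja}\}$ is $\mathrm{op}_j(z)$. Therefore (5) gives $G(\underline z)\le\underline z\le\overline z\le G(\overline z)$, where
$$G_j(z)=\rho(1-\sigma)z_j+\sigma\big(\epsilon r_j+\rho\,\mathrm{op}_j(z)\big).$$

The map $G$ is a monotone contraction. Its fixed point $z^*$ thus satisfies $\overline z\le z^*\le\underline z$, so all three vectors are equal. By the choice of $\rho$, the equation $z=G(z)$ is equivalent to
$$z_j=\beta\,\mathrm{op}_j(z)+\frac{\epsilon\beta}\rho\,r_j.$$
Hence $z^*=\frac{\epsilon\beta}\rho v$. It follows that $v_{j_0}>\frac12$ if and only if $\mathit{bd}_\alpha(0^L,j_0^R)>\frac{\epsilon\beta}{2\rho}$. The chain and this threshold are constructed in polynomial time. ∎
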